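\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\OTFT}{OTFT}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Ass}{\mathcal{A}\!\mathit{ss}}
\newcommand{\Comm}{\mathcal{C}\!\mathit{om}}
\newcommand{\Lie}{\mathcal{L}\!\mathit{ie}}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\Y{\mathcal Y}
\def\Mo{\mathscr M}
\def\F{\mathsf F}
\def\K{\mathsf K}
\def\Z{\mathbb Z}
\def\S{\mathbb S}
\def\ground{\mathbf k}
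\def\ra{\rightarrow}

\begin{document}

\title{Realizing graph cohomology classes by contractible algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich's dual construction assigns a graph cocycle to a contractible algebra over a modular operad. Chuang and Lazarev asked whether every cohomology class arises in this way. We show that over a field the answer is negative, already for the operad governing differential graded Frobenius algebras. In the stable range of Kontsevich's compactification of the moduli space of curves, the proportion of the cohomology spanned by such algebras tends to zero as the codimension grows. We also show that the answer becomes positive when nilpotent coefficients are allowed: every cocycle of a fixed genus is, up to a nonzero nilpotent factor, the whole partition function of a single contractible algebra. For the ribbon, commutative and Lie graph complexes an ordinary commutative Artin ring of coefficients suffices.
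\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{Kon94} Kontsevich proposed to build graph cocycles out of contractible differential graded Frobenius algebras. Chuang and Lazarev \cite{CL1} extended this `dual construction' to an arbitrary modular operad $\O$ by means of the dual Feynman transform $\F^\vee\O$. Their main theorem identifies the vacuum part of $\F^\vee\O$ with the linear dual of the vacuum part of the Feynman transform of \cite{GeK}. Since an $\F^\vee\O$-algebra is an $\O$-algebra with a contracting homotopy, every contractible $\O$-algebra $V$ has a partition function $Z_V$, which is a cocycle on $\O$-decorated graphs. The last remark of \cite{CL1} asks for the converse: can every cohomology class be realized by a contractible $\O$-algebra?

It is known that the class of $Z_V$ does not depend on the contracting homotopy \cite{CL2}, and that the construction has a Batalin--Vilkovisky description \cite{HL}. Hamilton \cite{Ham2} proved that it yields nonzero classes. Barannikov \cite{Bar}, allowing derivations with nonzero square, obtained the products of $\psi$-classes. We know of no earlier answer to the question above.

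The purpose of this paper is to answer it. A partition function is always even in the sense defined below, so over a field the question concerns even classes. To exclude obstructions of a trivial nature we work in one genus at a time and allow linear combinations of partition functions.

Over a field the answer is negative. The main example is the operad $\OTFT^1$, whose algebras are Frobenius algebras with an odd scalar product. This is the operad through which \cite{CL1} recovers Kontsevich's construction. Its graph cohomology contains the cohomology of the Kontsevich compactification $\K\Mo_{p,1}$ of the moduli space of pointed curves of genus $p$. We compute the latter in complex codimension $j$ for $p$ large, and we bound the span of all partition functions in it (Theorem \ref{frob}). For $j=3$ the cohomology has dimension $24$ and the span has dimension at most $20$. The ratio of the two dimensions tends to zero as $j$ grows.

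The only obstruction, however, is the absence of nilpotents in a field. For any modular operad with finite-dimensional components and any cocycle $c$ of a fixed genus, we construct a contractible algebra over a finite-dimensional local differential graded ring whose entire partition function is $\epsilon c$, with $\epsilon$ a nonzero element of the socle (Theorem \ref{main}). If $\O$ has no differential and no self-gluings, the ring needs no differential either, and for even $c$ it is an ordinary commutative ring. This covers the ribbon, commutative and Lie graph complexes. An elementary example shows that nilpotents cannot be dispensed with in this class of operads (Proposition \ref{small}).

One natural case of the question remains open. For the three particular operads $\underline{\Ass}^d$, $\underline{\Comm}^d$ and $\underline{\Lie}^d$, in which all self-gluings are set to zero, we realize every even class over an Artin ring, but we do not decide whether a field would suffice.

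The picture resembles that for weight systems, which all come from Lie algebras in tensor categories \cite{HV} but not all from Lie superalgebras \cite{Vog}. Our use of invariant theory follows Kontsevich \cite{Kon93}, see also \cite{CV, BR}. The step that removes the differential from the coefficient ring was suggested by Goodwillie's theorem on the cyclic homology of graded algebras \cite{Goo}. It uses differential forms in the edge lengths, as in \cite{Cos, Ham1}.

\subsection*{Notation and conventions}
The ground field $\ground$ has characteristic zero. Vector spaces are $\Z/2$-graded, `dg' means differential $\Z/2$-graded, $\Pi$ is the parity reversion, and commutators and traces obey the sign rule. We fix $d\in\Z/2$ and use the terminology of \cite{GeK, CL1} for modular $\Det^d$-operads.

Unless stated otherwise, a graph is a connected stable graph without legs. The \emph{weight} of a vertex $v$ of genus $g(v)$ and valence $n(v)$ is $w(v)=2g(v)-2+n(v)>0$. In a graph of genus $g$ the weights add up to $2g-2$, and there are at most $3g-3$ edges. For a modular $\Det^d$-operad $\O$ put
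\[N(G)=\Det(\Edge(G))\otimes\Det^d(H_1(G))\otimes\O((G)).\]
Contracting an edge $e$ gives an odd map $\gamma_e:N(G)\ra N(G_e)$, and these maps anticommute. We write $\partial_v$ for the differential of $\O$ applied at the vertex $v$. By \cite[Section 1]{CL1} the genus $g$ vacuum part of the dual Feynman transform is
\[C_g(\O)=\bigoplus_{G\text{ of genus }g}N(G)_{\Aut(G)},\qquad \delta=\sum_v\partial_v+\sum_e\gamma_e .\]
A \emph{cochain} is a linear map $C_g(\O)\ra\Pi^d\ground$, and its parity is the parity of this map.

Let $(V,\partial)$ be a finite-dimensional dg vector space with a nondegenerate symmetric inner product of degree $d$, for which $\partial$ is skew-adjoint. Its endomorphism operad is $\E_V((g,n))=\Pi^d(\Pi^dV)^{\otimes n}$, and an $\O$-algebra structure on $V$ is a morphism $\O\ra\E_V$. A \emph{contraction} of $V$ is an odd self-adjoint operator $s$ with $s^2=0$ and $\partial s+s\partial=1$. It exists whenever $V$ is acyclic. Placing $s$ on every edge and taking Feynman amplitudes gives an even cocycle $Z_V$ \cite[Section 3]{CL1}, whose class does not depend on $s$ \cite[Proposition 6.1]{CL2}.

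\section{Main construction}\label{construction}

In this section we construct an algebra with a prescribed partition function. One lemma needed for this is proved in Section \ref{strict}.

\begin{defi}
Let $R$ be a commutative dg algebra (in the graded sense). A \emph{contractible $\O$-algebra over $R$} is a space $V$ as above, together with a contraction and a morphism of modular $\Det^d$-operads $\O\ra R\otimes\E_V$. Its partition function $Z_V$ takes values in $\Pi^dR$.

An operad $\O$ is \emph{loopless} if its differential and all its self-gluing maps vanish.
\end{defi}

The operads $\underline{\Ass}^d$, $\underline{\Comm}^d$ and $\underline{\Lie}^d$ of \cite[Section 2]{CL1} are loopless.

\begin{theorem}\label{main}
Let $\O$ be a modular $\Det^d$-operad with finite-dimensional components, and let $c\ne0$ be a cocycle on $C_g(\O)$ of either parity.
\begin{enumerate}
\item There exist a finite-dimensional local commutative dg algebra $R$, a cycle $\epsilon\in R$ which is not a boundary, and a contractible $\O$-algebra $V$ over $R$ such that
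\[Z_V=\epsilon\, c\ \text{ on }C_g(\O),\qquad Z_V=0\ \text{ on }C_h(\O)\text{ for all }h\neq g.\]
\item If $\O$ is loopless, then $R$ can be chosen to have zero differential.
\item If $\O$ is loopless and $c$ is even, then $R$ can be chosen to be an ordinary commutative local $\ground$-algebra, with no differential and no odd part.
\end{enumerate}
\end{theorem}

An algebra has more invariants than its partition function, because one may place any operators on the edges of a graph. Reversing the direction of an edge replaces its operator by the adjoint. For an edge $e$ with half-edges $f,f'$ consider the operations
\[\xi_f(\phi)=\partial\phi,\qquad \xi_{f'}(\phi)=-(-1)^{|\phi|}\phi\partial\]
on the operator $\phi$ placed on $e$. They anticommute, have square zero, and are interchanged by reversing $e$. Let $\Lambda(G)$ be the exterior algebra on odd generators $\xi_f$ indexed by the half-edges of $G$, and put
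\[M(G)=\Lambda(G)\otimes N(G),\qquad \xi_e=\xi_f+\xi_{f'},\qquad \xi_v=\sum_{f\in v}\xi_f.\]
Thus $M(G)$ is spanned by decorated graphs whose edges carry $s$, $\partial s$, $s\partial$ or $\partial s\partial=\partial$. The conditions in the next definition hold for the amplitudes of any algebra over $\ground$. The first expresses $\xi_e(s)=1$, and the last says that each vertex is a chain map.

\begin{defi}
An \emph{extension} of a cocycle $c$ on $C_g(\O)$ is a family of maps $\tilde c:M(G)\ra\Pi^d\ground$, indexed by the graphs of genus $g$, which is invariant under isomorphisms, has the parity of $c$, agrees with $c$ on $N(G)$, and satisfies
\begin{align}
\tilde c(\omega\xi_e\otimes y)&=\tilde c(\omega\otimes\gamma_ey)&&\text{for }\omega\in\Lambda(G_e),\ y\in N(G),\label{edge}\\
\textstyle\sum_v\tilde c((\xi_v+\partial_v)z)&=0&&\text{for }z\in M(G).\label{total}
\end{align}
The extension is \emph{strict} if moreover
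\begin{equation}\label{vertex}
\tilde c((\xi_v+\partial_v)z)=0\qquad\text{for every vertex $v$ and every }z\in M(G).
\end{equation}
\end{defi}

\begin{lem}\label{ext}\
\begin{enumerate}
\item Every cocycle has an extension.
\item If $\O$ is loopless, then every cocycle has a strict extension.
\end{enumerate}
\end{lem}
\begin{proof}[Proof of part (1)]
Let $e_i$ be the edge containing $f_i$, and put
\[\tilde c(\xi_{f_1}\cdots\xi_{f_m}\otimes y)=2^{-m}c(\gamma_{e_1}\cdots\gamma_{e_m}y),\]
where the right side is zero if two of the $e_i$ coincide. Under this substitution $\xi_e$ becomes $\gamma_e$ and $\sum_v(\xi_v+\partial_v)$ becomes $\delta$. This gives \eqref{edge} and \eqref{total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an extension $\tilde c$ of $c$, strict in cases (2) and (3).

\emph{The underlying space.} For $i=0,1$ let $U_i$ be a purely even space of dimension $3g-3$, and let $T_i$ be the complex with basis $t_i,\partial t_i$, where $t_i$ has parity $i$. Put
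\[W_i=U_i\otimes T_i,\qquad W_i'=\Pi^dW_i^*,\qquad V=W_0\oplus W_0'\oplus W_1\oplus W_1',\]
with the hyperbolic inner product. Define $s$ on $W_i$ by $s(\partial t_i)=t_i$ and $s(t_i)=0$, and on $W_i'$ by self-adjointness. The reductive group $H=\GL(U_0)\times\GL(U_1)$ preserves all this structure.

We call the four summands of $V$ \emph{colours}. A colour consists of an index $i$ and a direction, primed or unprimed. Reversing an edge changes the direction of its colour. If $P$ runs through the four projections onto the summands, then the sixteen operators $sP$, $\partial sP$, $s\partial P$, $\partial P$ form a basis of $\End(V)^H$.

\emph{The universal algebra.} Let $A$ be the free commutative dg algebra on
\[X=\bigoplus_{h,n}\bigl(\O((h,n))\otimes\E_V((h,n))^*\bigr)_{\S_n},\]
where the $(h,n)$ summand has weight $2h-2+n>0$. Each weight component of $A$ is finite-dimensional. There is a tautological map of dg $\S$-modules $\O\ra A\otimes\E_V$. Let $I\subset A$ be the dg ideal generated by the matrix coefficients of the equations saying that this map respects composition along graphs with one edge (and with legs). Then $V$ is a contractible $\O$-algebra over every dg quotient of $A/I$. Put
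\[I_1=I,\qquad I_2=I+(\partial X),\qquad I_3=I+(\partial X)+(X_{\mathrm{odd}}),\]
corresponding to the three parts of the theorem.

Let $z\in M(G)$ and let $a$ be a colouring of the edges of $G$. Write $[z,a]\in A^H$ for the amplitude of $z$ under the tautological map, with the operator on each edge multiplied by the projection onto its colour. The amplitude of $z$ itself is $\sum_a[z,a]$.

A monomial of weight $2g-2$ involves at most $6g-6$ tensor factors $V$. By the first and second fundamental theorems of invariant theory, the $H$-invariants in such a tensor product have a basis given by the complete pairings of factors $U_i$ with factors $U_i^*$. Hence the weight $2g-2$ part of $A^H$ is a direct sum over possibly disconnected graphs. The disconnected graphs span the products of two invariants of positive weight. The connected graphs give, via $[z,a]$ and up to the shift $\Pi^d$, a summand isomorphic to
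\[\bigoplus_{G\text{ of genus }g}\Bigl(\bigoplus_aM(G)\Bigr)_{\Aut(G)}.\]

\emph{A functional on $A$.} We define $\lambda:A\ra\ground$ to be zero in weights other than $2g-2$, zero on the nontrivial $H$-isotypic components, and zero on disconnected graphs. On a connected graph $G$ with $n$ edges we put
\[\lambda([z,a])=\rho(z,a)\,\tilde c(z).\]
In cases (1) and (2) we take $\rho=4^{-n}$.

In case (3) it is enough to define $\rho$ when $z$ is a monomial in the $\xi_f$ times a product of homogeneous decorations. Each of our sixteen operators is the identity of some $U_i$ or $U_i^*$ tensored with an operator of rank one. It therefore fixes a parity at each end of its edge, and changing the index $i$ reverses both parities. Thus $[z,a]$ is a sum of products of elements of $X$, one for each vertex, whose parities depend only on $z$, $a$ and the vertex. Call $a$ \emph{admissible} for $z$ if all these parities are even. Let $b=\dim H_1(G)$, and put $\rho(z,a)=2^{-n-b}$ if $a$ is admissible and $\rho(z,a)=0$ otherwise. If $\tilde c(z)\neq0$ then $[z,a]$ is even, since $c$ is even. As $G$ is connected, each of the $2^n$ choices of directions then has exactly $2^b$ admissible choices of indices. So in all three cases
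\begin{equation}\label{value}
\lambda\Bigl(\sum_a[z,a]\Bigr)=\tilde c(z).
\end{equation}

\emph{In case $(r)$ the functional $\lambda$ vanishes on $I_r$.} The ideal is generated by an $H$-stable subspace $Y$. By reductivity its invariants are the images of the invariants of $Y\otimes A$. These are spanned by graphs with one distinguished vertex carrying an element of $Y$, and only connected graphs need to be considered.

For the generators of $I$ we obtain the elements
\[\sum_a[\omega\xi_e\otimes y,a]-[\omega\otimes\gamma_ey,a'],\]
where $a'$ is a colouring of $G_e$ and $a$ runs through its four extensions to $G$. In cases (1) and (2) these elements are killed by $\lambda$ because of \eqref{edge}. In case (3) write $\xi_e=\xi_f+\xi_{f'}$ and consider each of the two resulting monomials. If $a'$ is not admissible, then no $a$ is admissible. If $a'$ is admissible, then two of the colourings $a$ are admissible when $e$ is not a loop, and all four are when $e$ is a loop. Since
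\[2\cdot2^{-n-b}=2^{-(n-1)-b}\qquad\text{and}\qquad4\cdot2^{-n-b}=2^{-(n-1)-(b-1)},\]
the coefficients match and \eqref{edge} applies again.

For the generators $\partial X$ we obtain the elements $[(\xi_v+\partial_v)z,a]$. All their terms have the same parities at the vertices, so they are killed because of \eqref{vertex}. For the generators $X_{\mathrm{odd}}$ we obtain inadmissible colourings, on which $\rho=0$.

In case (1) we also have $\lambda\circ\partial=0$, by \eqref{total}. In the other cases this follows from the vanishing of $\lambda$ on $(\partial X)$.

\emph{The ring $R$.} Let $R$ be the quotient of $A$ by the weight-graded dg ideal $\{u\in A\mid\lambda(uA)=0\}$. This ideal contains $I_r$. Hence $V$ is a contractible $\O$-algebra over $R$, the differential of $R$ vanishes in cases (2) and (3), and $R$ is purely even in case (3). By \eqref{value} we have $\lambda\neq0$. The algebra $R$ is therefore local and concentrated in weights $0,\dots,2g-2$, and its top component is spanned by an element $\epsilon$ with $\lambda(\epsilon)=1$. Since $\lambda\circ\partial=0$, this element is a cycle and is not a boundary.

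Finally, let $u\in A^H$ be the amplitude of an element $y\in C_h(\O)$. If $u'\in A$ has positive weight, then the invariant component of $uu'$ is a product of two invariants of positive weight, so $\lambda(uu')=0$. Consequently $u=\lambda(u)\epsilon$ in $R$. By \eqref{value}, $\lambda(u)$ equals $c(y)$ if $h=g$, and it is zero otherwise.
\end{proof}

\begin{rem}
For loopless $\O$ the ring $A/I_3$ is the coordinate ring of the scheme of $\O$-algebra structures on $V$. The theorem shows that a genus $g$ cycle of parity $d$ which is not a boundary has nonzero amplitude in this ring. Its amplitude may still be nilpotent, and hence zero at every point. Section \ref{example} shows that this can happen for all $V$ at once.
\end{rem}

\section{Strict extensions of cocycles}\label{strict}

Here we prove part (2) of Lemma \ref{ext}. Throughout this section $\O$ is loopless, all graphs have genus $g$, and $C=C_g(\O)$. The idea is to impose all but one of the vertex conditions \eqref{vertex}, in a way compatible with contractions. The remaining condition then becomes a cocycle condition on a larger complex.

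Put $\theta=\sum_e\xi_e$. Let $L_G$ be the quotient of the span of the $\xi_f$ by the relations
\begin{equation}\label{weights}
\xi_v=\frac{w(v)}{2g-2}\,\theta,
\end{equation}
and let $E_G\subset L_G$ be the span of the $\xi_e$. We need two facts about these spaces.

First, the $\xi_e$ are linearly independent in $L_G$. Indeed, suppose that
\[\sum_e\alpha_e\xi_e=\sum_v\beta_v\Bigl(\xi_v-\frac{w(v)}{2g-2}\,\theta\Bigr),\]
and let $\bar\beta$ be the average of the $\beta_v$ with weights $w(v)$. Then $\alpha_e=\beta_v-\bar\beta$ whenever $v$ is an end of $e$. Since $G$ is connected, $\beta$ is constant and $\alpha=0$.

Secondly, if $e$ is not a loop then $L_G/\ground\xi_e\cong L_{G_e}$. To see this, use the relation at one end of $e$ to eliminate the half-edges of $e$. The sum of the relations at the two ends becomes the relation at the merged vertex, because weights add.

Thus $L$ and $E$ are functors on graphs with respect to isomorphisms and contractions of non-loops. For any such functor $F$ with values in dg vector spaces, put
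\[C(F)=\bigoplus_G\bigl(F(G)\otimes N(G)\bigr)_{\Aut(G)}.\]
The differential is that of $F$ plus $\sum_e\gamma_e$, where $\gamma_e$ acts on both factors and is zero if $e$ is a loop. The filtration by the number of edges is finite, so a quasi-isomorphism of functors induces a quasi-isomorphism of these complexes. We have $C(\ground)=C$.

Write $\Lambda L_G$ for the exterior algebra on the odd space $L_G$. The elements $\xi_ez-\gamma_ez$, for $z\in\Lambda L_G\otimes N(G)$, span a subcomplex of $C(\Lambda L)$. Let $\tilde C$ be the quotient. In $\tilde C$ we have $\delta z=\theta z$. We filter $\tilde C$ by the images of the graphs with at most $n$ edges.

\begin{lem}\label{gr}
The $n$th graded piece of $\tilde C$ is
\[\bigoplus_{|\Edge(G)|=n}\bigl(\Lambda(L_G/E_G)\otimes N(G)\bigr)_{\Aut(G)},\]
with zero differential. In particular, the natural map $C\ra\tilde C$ is injective.
\end{lem}
\begin{proof}
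The displayed space maps onto the graded piece. It suffices to extend any functional on it to a functional $\phi$ on $\tilde C$ that vanishes on graphs with fewer than $n$ edges. Such a $\phi$ is an isomorphism-invariant family of functionals on the spaces $\Lambda L_G\otimes N(G)$ satisfying $\phi(\xi_ez)=\phi(\gamma_ez)$.

This condition holds for graphs with at most $n$ edges. We proceed by induction on the number of edges. For a larger graph $G$ the condition prescribes $\phi$ on the multiples of each $\xi_e$. The prescription is well defined, since $\xi_ez=0$ implies that $z$ is a multiple of $\xi_e$ and so $\gamma_ez=0$. The prescriptions for $e$ and $e'$ agree on an element $\xi_e\xi_{e'}z$, where by induction both give $\phi(\gamma_e\gamma_{e'}z)$. The $\xi_e$ form part of a basis of $L_G$, so these subspaces are spanned by monomials, and the prescriptions define an invariant functional on their sum. Extend it arbitrarily and average over $\Aut(G)$.
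\end{proof}

\begin{lem}\label{inj}
The map $C\ra\tilde C$ is injective on homology.
\end{lem}
\begin{proof}
Let $\hat B_G=S(\Pi L_G)\otimes\Lambda L_G$ be the polynomial de Rham algebra, whose differential takes each even generator to the corresponding odd one. Write $l_e$ for the even copy of $\xi_e$, and consider the dg subalgebra
\[B_G=\ground[\,l_e\mid e\in\Edge(G)\,]\otimes\Lambda L_G.\]
Both are functors of $G$. By the Poincar\'e lemma the composition $C\ra C(B)\ra C(\hat B)$ is a quasi-isomorphism. Hence $C\ra C(B)$ is injective on homology.

For a monomial $l^m=\prod_el_e^{m_e}$ put $m!=\prod_em_e!$. Define
\[\pi:C(B)\ra\tilde C,\qquad\pi(l^mz)=m!\,z\quad\text{for }z\in\Lambda L_G\otimes N(G).\]
This is a chain map, because
\[\pi\delta(l^mz)=m!\sum_{e:\,m_e>0}\xi_ez+m!\sum_{e:\,m_e=0}\gamma_ez=m!\,\delta z\qquad\text{in }\tilde C.\]
By Lemma \ref{gr}, on the graded pieces $\pi$ is induced by maps $B_G\ra\Lambda(L_G/E_G)$. Choosing a complement to $E_G$ identifies $B_G$ with $\ground[l_e,\xi_e]\otimes\Lambda(L_G/E_G)$, so these maps are quasi-isomorphisms. Therefore $\pi$ is a quasi-isomorphism. The composition $C\ra C(B)\ra\tilde C$ is the natural map, and the lemma follows.
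\end{proof}

\begin{proof}[Proof of Lemma \ref{ext}(2)]
Suppose that $y\in C$ becomes a boundary in $\tilde C$. Then $y$ is a cycle by Lemma \ref{gr}, and so it is a boundary in $C$ by Lemma \ref{inj}. Thus $C/\delta C\ra\tilde C/\delta\tilde C$ is injective, and $c$ extends to a cocycle of the same parity on $\tilde C$. Pull this cocycle back along the maps $M(G)\ra\Lambda L_G\otimes N(G)$. The relations defining $\tilde C$ give \eqref{edge}. By \eqref{weights}, $\xi_vz$ is a scalar multiple of $\theta z=\delta z$. As $\partial_v=0$, this gives \eqref{vertex}.
\end{proof}

\section{An example}\label{example}

The following example shows that the ring in Theorem \ref{main}(3) cannot in general be replaced by a field.

Let $P$ be the non-unital algebra with basis $x,x^2,x^3$, where $x$ is odd and $x^4=0$. For $h=1,2,3$ let $\O((h,2))$ be spanned by the copies of $x^h$ in the two factors of $P\times P^{\mathrm{op}}$, with $\S_2$ exchanging the factors. Let all other components be zero. Composition is the product in $P\times P^{\mathrm{op}}$, and self-gluings vanish. The twist $\Det^d$ is trivial on trees, so this is a loopless modular $\Det^d$-operad for either value of $d$.

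\begin{prop}\label{small}
There is a nonzero even cohomology class on $C_4(\O)$ which is not a linear combination of classes of contractible $\O$-algebras over $\ground$.
\end{prop}
\begin{proof}
The one-edge part of $C_4(\O)$ is spanned by the loop $z$ whose vertex is decorated by $x^3$. It is a cycle of parity $d$. The boundary of a graph with two edges is given by a commutator in $P\times P^{\mathrm{op}}$ of elements of genus $1$ and $2$, and all these commutators vanish. Hence the even cochain dual to $z$ is a cocycle with value $1$ on $z$. It suffices to prove that $Z_V(z)=\pm\str(sx^3)$ vanishes for every contractible $\O$-algebra $V$.

Put $K=\Ker\partial$. The operators $x$ and $u=[s,x]$ commute with $\partial$ and so preserve $K$. The image of $sx^3$ lies in $sK$. The odd isomorphism $\partial:sK\ra K$ transforms the restriction of $sx^3$ into $\partial sx^3s$, which equals $[s,x^3]$ on $K$. Thus
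\[\str_V(sx^3)=-\str_K(ux^2-xux+x^2u)=-3\str_K(ux^2).\]
The equation $[s,x^4]=0$ reads
\begin{equation}\label{rel}
ux^3-xux^2+x^2ux-x^3u=0.
\end{equation}
Decompose $K$ into homogeneous Jordan blocks for $x$. Consider one block, with basis $v_0,v_1,\dots$ of length at most $4$ and $xv_i=v_{i+1}$. Let $u_{ij}$ be the coefficient of $v_i$ in $uv_j$, taken to be zero if an index is out of range. The block contributes $\pm(u_{02}-u_{13})$ to $\str_K(ux^2)$. Applying \eqref{rel} to $v_0$ and taking the coefficient of $v_1$ gives $u_{13}-u_{02}=0$.
\end{proof}

\section{Contractible Frobenius algebras}\label{algebras}

From now on $d=1$. The operad $\OTFT^1$ is spanned by oriented surfaces with intervals marked on the boundary. Its algebras are the dg Frobenius algebras, not necessarily unital, with an odd invariant inner product \cite[Section 2]{CL1}. A decorated graph thus has a \emph{ghost surface} at each vertex, and joining the ghosts by ribbons along the edges gives a connected surface.

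Let $\G_p$ be the direct summand of $C_{2p}(\OTFT^1)$ for which this surface has genus $p$ and one boundary component. It is graded by the number of edges. If a graph in $\G_p$ has at least one edge, then every boundary component of every ghost contains a marked interval. In positive degrees $\G_p$ is therefore also a summand of the stable ribbon graph complex, which belongs to the quotient operad $\K\Ass^1$.

Call a ghost \emph{large} if it is neither a disc nor an annulus. Graphs with a large ghost span a subcomplex $\Y_p\subset\G_p$. We will show that partition functions carry almost no information on $\Y_p$. In this section $\ground$ is algebraically closed. We write $J$ for the largest nilpotent ideal of a Frobenius algebra $V$. Its orthogonal complement $J^\perp$ is an ideal, and $JJ^\perp=J^\perp J=0$.

\begin{lem}\label{split}
Every dg Frobenius algebra is an orthogonal product $V'\times V''$ of dg Frobenius algebras, where $V'$ is semisimple and $J^\perp\subset J$ in $V''$.
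\end{lem}
\begin{proof}
The image of $J^\perp$ in the semisimple algebra $V/J$ is an ideal. Lift its unit to an even idempotent $e\in J^\perp$. For $v\in V$ we have $ev-ve\in J$. Since $eJ=Je=0$, this gives $ev=eve=ve$. Thus $e$ is central, and hence $\partial e=0$.

Put $V'=eV$ and $V''=\{v\mid ev=0\}$. These are orthogonal dg ideals. The algebra $V'$ embeds in $V/J$ as an ideal, so it is semisimple, and $J$ is the radical of $V''$. If $v\in J^\perp\cap V''$, then $v\equiv ev=0$ modulo $J$.
\end{proof}

The map $\tau$ in the next proof is the Higman map, and the properties of it that we use are classical for ungraded algebras.

\begin{lem}\label{radical}
If $J^\perp\subset J$, then every large ghost with a marked interval on each boundary component acts as zero on $V$.
\end{lem}
\begin{proof}
Let $\sum_ia_i\otimes b_i$ be the inverse of the inner product. Using a basis adapted to $J$, we may assume that for each $i$ either $a_i\in J$ or $b_i\in J^\perp$. The annulus with one interval on each boundary component acts by $\tau(x)=\sum_i\pm a_ixb_i$. Up to sign, $\langle\tau(x),y\rangle$ is the supertrace of the operator $v\mapsto\pm xvy$. This operator is nilpotent if $x$ or $y$ lies in $J$. Hence
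\[\tau(J)=0,\qquad\tau(V)\subset J^\perp\subset J.\]
The torus with one hole and one interval acts by the element $\sum_i\pm\tau(a_i)b_i$, in which every term vanishes. The pair of pants with one interval on each boundary component acts by $\pm\langle x,\tau(y)\tau(z)\rangle$, which vanishes because $J^\perp J=0$. Every ghost in the statement either is one of these two surfaces or is obtained from one of them by gluing on further surfaces.
\end{proof}

Let $Q$ be the algebra with basis $1,a$, where $a$ is odd, $a^2=1$, $\langle a,1\rangle=1$ and $\partial a=1$. It is the basic example of \cite[Section 5]{CL1} and \cite{Bar}.

\begin{lem}\label{semisimple}
Let $V$ be semisimple and contractible, and let $n\geq1$. On the graphs in $\G_p$ with $n$ edges, the class of $Z_V$ is a scalar multiple of the class of $Z_Q$.
\end{lem}
\begin{proof}
Partition functions are additive under orthogonal products, so we may assume that $V$ is simple. By Wall's classification \cite{Wall}, a simple $\Z/2$-graded algebra is either the endomorphism algebra of a graded space or of the form $\mathrm{Mat}_m(\ground)\otimes Q$. Only the latter has a nonzero odd trace, which is unique up to a scalar. This algebra is separable, so its derivations are inner. Thus $\partial=[D\otimes a,-]$ for a matrix $D$, and $\partial^2=0$ means that $D^2$ is a scalar.

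Suppose that $D^2=0$. Then $\ground^m$ has a $\Z$-grading in which $D$ has degree $1$. In the induced grading of $V$ the product and the inner product have degree $0$, and $\partial$ has degree $1$. Let $s'$ be the component of degree $-1$ of any contraction. Then $s'\partial s'$ is a contraction of degree $-1$. For this contraction the amplitude of a graph with $n$ edges has degree $-n$, so it vanishes.

Suppose that $D^2\neq0$. We may take $D$ diagonal, with nonzero entries $\mu_i$. Then $\partial$ preserves each subspace $V_{ij}=e_{ij}\otimes Q$, and $V_{ij}$ is dual to $V_{ji}$. Choose a contraction preserving these subspaces: choose it on $V_{ii}$ and on $V_{ij}$ for $i<j$, and take adjoints on $V_{ji}$. Every amplitude is now a sum over the ways of assigning a matrix index to each boundary component of the surface. There is only one boundary component, so $Z_V=\sum_iZ_{V_{ii}}$ on $\G_p$. Each $V_{ii}$ is $Q$ with a rescaled inner product and with differential $a\mapsto2\mu_i$. These rescalings multiply an amplitude by a factor depending only on $p$ and $n$.
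\end{proof}

The three lemmas together give the following.

\begin{prop}\label{structure}
Let $V$ be any contractible dg Frobenius algebra, and let $n\geq1$. On the graphs in $\G_p$ with $n$ edges, the class of $Z_V$ is the sum of a multiple of the class of $Z_Q$ and a class pulled back from $\G_p/\Y_p$.\qed
\end{prop}

\section{Stable ribbon graphs and moduli spaces}\label{moduli}

It remains to compare the cohomology of $\G_p$ with that of $\G_p/\Y_p$. The field $\ground$ is again arbitrary of characteristic zero.

For a surface with one boundary component the intersection form trivializes $\Det(H_1)$. A graph in $\G_p$ is therefore oriented by an ordering of its edges. We regard a graph with $n$ edges as a cell of dimension $n-1$, namely the simplex of its metrics of total length one. Then $\G_p$ is the augmented cellular chain complex of the Kontsevich compactification $\K\Mo_{p,1}$, see \cite{Kon92, Loo1} and \cite[Section 6]{CL1}. The top cells have dimension $6p-4$. The even cochains are those supported on cells of even dimension.

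\begin{defi}
Consider the graded polynomial algebra on the following generators:
\begin{itemize}
\item $\psi$ of degree $1$, and $\kappa_i$ of degree $i$ for each $i\geq1$;
\item symbols $\langle q;r_1,\dots,r_m\rangle$ of degree $3q+2m-3+r_1+\dots+r_m$, where $q\geq0$, $m\geq1$, $(q,m)\neq(0,1)$ and $0\leq r_1\leq\dots\leq r_m$.
\end{itemize}
Let $a_j$ be its dimension in degree $j$. Let $b_j$ be the dimension in degree $j$ of the subalgebra generated by $\psi$, the $\kappa_i$ and the symbols $\langle0;r_1,r_2\rangle$.
\end{defi}

\begin{theorem}\label{frob}
Fix $j\geq0$ and let $p$ be sufficiently large.
\begin{enumerate}
\item The cohomology of $\G_p$ in cell dimension $6p-4-2j$ consists of even classes and has dimension $a_j$.
\item The classes of all contractible dg Frobenius algebras span a subspace of dimension at most $b_j+1$ in it.
\item We have $a_3=24$ and $b_3=19$, and $(b_j+1)/a_j\ra0$ as $j\ra\infty$.
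\end{enumerate}
In particular, for $\O=\OTFT^1$ and for $\O=\K\Ass^1$ there are even classes which are not linear combinations of classes of contractible $\O$-algebras over $\ground$.
\end{theorem}

We use two known results about the moduli space $\Mo_{h,m+1}$ of curves of genus $h\geq1$ with points labelled $0,\dots,m$.
\begin{itemize}
\item[(a)] Consider metric ribbon graphs of genus $h$, with one boundary component and total length one, having $m$ labelled vertices of any positive valence and all other vertices at least trivalent. They form an orbi-cell decomposition of $\Mo_{h,m+1}$, compatible with the action of $\S_m$ \cite{Str, Loo1}.
\item[(b)] For fixed $i$ and $m$ and for large $h$, the space $H^i(\Mo_{h,m+1};\mathbb Q)$ is the degree $i$ part of $\mathbb Q[\kappa_1,\kappa_2,\dots;\psi_0,\dots,\psi_m]$. Here $\kappa_r$ has degree $2r$, each $\psi$-class has degree $2$, and $\S_m$ permutes $\psi_1,\dots,\psi_m$. This combines Harer stability \cite{Har}, the Madsen--Weiss theorem \cite{MW} and \cite[Propositions 2.1 and 2.2]{Loo2}.
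\end{itemize}
The stratification argument below is of the kind used in \cite{Loo2} for powers of the universal curve.

\begin{proof}[Proof of Theorem \ref{frob}]
Define the \emph{type} $T$ of a graph to be the multiset of pairs $(q_i,m_i)$ recording the genus and the number of boundary components of each ghost that is not a disc. Put
\[m=\sum_im_i,\qquad h=p-\sum_i(q_i+m_i-1),\qquad\sigma(T)=\sum_i(3q_i+2m_i-3).\]
Then $h\geq p-\sigma(T)$, and $\Mo_{h,m+1}$ has complex dimension $3h-2+m=3p-2-\sigma(T)$.

Replace each ghost by one vertex for each of its boundary components, and mark the $m$ vertices that come from ghosts other than discs. The result is a ribbon graph with one boundary component. It is therefore connected, and it has genus $h$. The original graph is recovered from this ribbon graph, the partition of the marked vertices into ghosts, and the genera of these ghosts. Let $\Aut(T)\subset\S_m$ be the stabilizer of such a partition with its genera.

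Contracting an edge that joins a disc to another ghost preserves the type. Every other contraction has one of the following effects:
\begin{itemize}
\item two ghosts $(q,r)$ and $(q',r')$, neither a disc, merge into $(q+q',r+r'-1)$;
\item a ghost $(q,r)$ becomes $(q+1,r-1)$;
\item a ghost $(q,r)$, possibly a disc, becomes $(q,r+1)$.
\end{itemize}
Each of these increases $\sigma$. So $\sigma$ defines a finite filtration of $\G_p$. In the dimensions that concern us, (a) identifies the associated graded complex with the sum over $T$ of the $\Aut(T)$-coinvariants of the Borel--Moore cellular complex of $\Mo_{h,m+1}$. The group $\Aut(T)$ acts holomorphically and so preserves the orientation. By Poincar\'e duality, the homology of the associated graded complex in cell dimension $6p-4-i$ is
\begin{equation}\label{E1}
\bigoplus_TH^{\,i-2\sigma(T)}(\Mo_{h,m+1};\ground)^{\Aut(T)}.
\end{equation}

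For $i\leq2j+1$ only the finitely many types with $\sigma(T)\leq j$ contribute. For large $p$ they all lie in the range of (b). Hence \eqref{E1} vanishes for $i=2j\pm1$, and the whole of \eqref{E1} for $i=2j$ survives in the spectral sequence.

The $\Aut(T)$-invariants have a basis indexed by the orbits of monomials in the $\kappa$- and $\psi$-classes. Such an orbit consists of a monomial in $\psi_0$ and the $\kappa_r$, together with a multiset of ghosts, each carrying the unordered list of exponents of its $\psi$-classes. We record a ghost of genus $q$ with exponents $r_1\leq\dots\leq r_m$ by the symbol $\langle q;r_1,\dots,r_m\rangle$. This shows that \eqref{E1} has dimension $a_j$ for $i=2j$, which proves (1).

The same argument applies to $\G_p/\Y_p$, whose types consist of annuli only. Its cohomology in cell dimension $6p-4-2j$ therefore has dimension $b_j$. After extending scalars to the algebraic closure, Proposition \ref{structure} gives (2).

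For (3), the numbers of monomials in $\psi$ and the $\kappa_i$ of degrees $0,1,2,3$ are $1,2,4,7$. For the symbols $\langle0;r_1,r_2\rangle$ these numbers are $1,1,2,4$. Hence $b_0=1$, $b_1=3$ and $b_3=7+4+4+4=19$. The remaining generators of degree at most $3$ are $\langle1;0\rangle$ in degree $2$, and $\langle1;1\rangle$ and $\langle0;0,0,0\rangle$ in degree $3$. So $a_3=b_3+b_1+2b_0=24$.

The algebra defining $b_j$ has at most $3i$ generators of degree $i$. For every $u>0$ we therefore have
\[\log b_j\leq ju-\sum_{i\geq1}3i\log(1-e^{-iu})=ju+\sum_{n\geq1}\frac{3\,e^{-nu}}{n(1-e^{-nu})^2}\leq ju+\frac{3\zeta(3)}{u^2}.\]
Taking $u=j^{-1/3}$ gives $\log b_j\leq5j^{2/3}$.

On the other hand, the number of symbols $\langle0;r_1,r_2,r_3\rangle$ of degree at most $j^{1/4}$ grows like a positive multiple of $j^{3/4}$. For some constant $\alpha>0$ and all large $j$ we can thus select between $\alpha j^{3/4}$ and $j^{3/4}$ of them. The product of any subset of those selected has degree at most $j$, and a power of $\psi$ brings it to degree $j$. Hence $a_j\geq2^{\alpha j^{3/4}}$, and (3) follows.

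The last assertion holds because $\G_p$ is, in positive degrees, a direct summand of the graph complexes of both operads, and because algebras over either operad are Frobenius algebras.
\end{proof}

\begin{rem}
The lower bound for $a_j$ uses only ghosts of genus zero. Discarding all types that contain a ghost of positive genus, the same proof shows that the proportion of realized classes tends to zero also for the operads $\mathsf R\Ass^1$ and $\mathsf{KR}\Ass^1$ of \cite[Section 2]{CL1}. The argument says nothing about $\underline{\Ass}^1$, whose graphs have no large ghosts. By Theorem \ref{main}(3), an even class for that operad can fail to lie in the span of the classes realized over an algebraically closed field only for the reason seen in Section \ref{example}: the amplitude of some cycle would have to be nilpotent for every $V$ without being identically zero.
\end{rem}

\end{document}
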